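\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tnu}{\widetilde\nu}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Obstruction Algebras and Non-Hyperbolic Loci]
{Obstruction Algebras and the Exact Codimension\\
of the Non-Hyperbolic Loci in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geqslant5$ and $1\leqslant e\leqslant d$. We compute the exact
codimension of the set of smooth surfaces of degree $d$ in $\PP^3$ that
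contain an entire curve of degree at least $e$, and of the set of smooth
plane curves of degree $d$ whose complement contains one. In particular,
the plane curves with non-hyperbolic complement have codimension exactly
$d-4$. For surfaces of Picard number one, hyperbolicity first fails in
codimension $d(d-3)/2-3$. The proofs rest on a Key Codimension Lemma,
which bounds the codimension from below by the Hilbert function of an
alg\-e\-braic curve of arbitrary degree and with arbitrary singularities.
The degeneracy theorems of Guo, Hou and Xie carry these bounds over to
entire curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

In dimension two, Kobayashi's conjecture~\cite{Kob} asks for the
hyperbolicity of a general surface of degree $d\geqslant5$ in $\PP^3$,
and of the complement of a general plane curve of degree $d\geqslant5$.
A property holds for \emph{general} parameters if it holds on a dense
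Zariski-open set, and for \emph{very general} parameters if it holds on a
countable intersection of such sets.

For very general surfaces, jet differentials gave the bounds $36$, $21$,
$18$ and $17$, due respectively to McQuillan~\cite{McQ}, Demailly and
El~Goul~\cite{DEG}, P\u{a}un~\cite{Paun}, and Hou, Huynh, Merker and
Xie~\cite{HHMX}. For complements, Rousseau~\cite{Rou} obtained $14$, and
\cite{HHMX} obtained $12$. Xie and Zhao~\cite{XZ} showed how to replace
very general by general. Cui, Hou, Liu and
Xie~\cite[Theorem~1.1]{CHLX} then treated general surfaces of degrees
$15$ and $16$ and general plane curves of degree $11$. Most recently, Guo,
Hou and Xie~\cite[Theorems~1.4 and~1.6]{GHX1} reached every
$d\geqslant5$ in both settings, as a consequence of their proof of the
Green--Griffiths--Lang conjecture for surfaces.

The degree cannot be lowered further. These theorems say, however, only
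that the exceptional equations lie on some hypersurface of the parameter
space. The introduction of~\cite{GHX1} points out that they leave the
codimension of the exceptional set undetermined. The same authors
computed the analogous codimension in $\PP^n$ for very large
$n$~\cite[Theorem~1.1]{GHX3}, and found it equal to that of the locus
accounted for by lines.

This paper determines the codimension in dimension two, and goes on to
describe what remains after lines are set aside, then conics, and so on
up to degree $d$. Along the way the codimension grows from linear to
quadratic in $d$. For instance, a surface of degree $15$ and Picard
number one is hyperbolic unless it lies in a set of codimension $87$, and
this number is optimal.

There are two classical models for such a statement. The first is the
explicit Noether--Lefschetz theorem. By Green~\cite{Gre88,Gre89} and
Voisin~\cite{Voi88,Voi89}, the two largest components of the
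Noether--Lefschetz locus have codimensions $d-3$ and $2d-7$, and come
from lines and conics. This gives no information on curves whose class is
a multiple of the hyperplane class. The second is the variational method
of Clemens~\cite{Cle}, Ein~\cite{Ein}, Xu~\cite{Xu} and
Voisin~\cite{Voi96}, with its logarithmic versions by Xi
Chen~\cite{Chen} and Pacienza and Rousseau~\cite{PR}. It excludes curves
of small genus for very general equations. In subfamilies it gives
codimension bounds linear in $d$, as in~\cite[Section~3]{GHX3}. We start
from the same first-order deformation, but study its obstructions in all
twists at once.

\subsection{Main results}

Fix $d\geqslant5$. Let $U_d$ be the space of smooth surfaces of degree
$d$ in $\PP^3$, and $U_d^{\log}$ the space of smooth plane curves of
degree $d$. An \emph{entire curve} is a nonconstant holomorphic map from
$\CC$. Its \emph{degree} is the degree of the Zariski closure of its
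image if this closure is a curve, and $\infty$ otherwise. Put
\begin{align*}
 \Sigma_{d,e}&=\{X\in U_d:\ X\text{ contains an entire curve of degree}
   \geqslant e\},\\
 \Sigma^{\log}_{d,e}&=\{D\in U_d^{\log}:\ \PP^2\setminus D
   \text{ contains an entire curve of degree}\geqslant e\}.
\end{align*}
By the criteria of Brody~\cite{Bro} and Green~\cite{Gre77},
$\Sigma_{d,1}$ and $\Sigma^{\log}_{d,1}$ are exactly the sets where
Kobayashi hyperbolicity fails. We shall see that each of these sets is a
countable union of locally closed subvarieties. Its \emph{codimension} is
the least codimension of these subvarieties, that is, half its real
Hausdorff codimension. Define
\begin{align*}
 \gamma_1&=d-3,\quad \gamma_2=2d-7,&
 \gamma_e&=ed-\frac{e(e+3)}2-3\quad(3\leqslant e\leqslant d),\\
 \gamma_1^{\log}&=d-4,&
 \gamma_e^{\log}&=ed-\frac{e(e+1)}2-4\quad(2\leqslant e\leqslant d).
\end{align*}

\begin{thm}\label{thm:main}
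Let $d\geqslant5$ and $1\leqslant e\leqslant d$. Then
\begin{enumerate}
\item $\codim\Sigma_{d,e}=\min\{\gamma_e,\gamma_d\}$, where
$\gamma_d=d(d-3)/2-3$;
\item $\codim\Sigma^{\log}_{d,e}=\gamma_e^{\log}$.
\end{enumerate}
\end{thm}

In the lowest degree and in the degrees of~\cite{CHLX}, the values are
the following.
\[
\begin{array}{l|ccccc}
 &e=1&e=2&e=3&e=4&e=d\\\hline
 \text{surfaces, }d=5&2&2&2&2&2\\
 \text{surfaces, }d=15&12&23&33&43&87\\
 \text{surfaces, }d=16&13&25&36&47&101\\
 \text{complements, }d=5&1&3&5&6&6\\
 \text{complements, }d=11&7&15&23&30&51
\end{array}
\]

Each $e\geqslant2$ gives a hyperbolicity criterion with a sharp
exceptional set. For example, outside a set of codimension $2d-7$, the
complement of $D$ is hyperbolic if and only if every line meets $D$ in at
least three points. For $d\geqslant6$ and outside a set of the same
codimension, a surface is hyperbolic if and only if it contains no line.
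The case $e=d$ has the following consequence.

\begin{cor}\label{cor:picard}
Let $V\subset U_d$ be an irreducible locally closed subvariety containing
a surface of Picard number one. If
\[
 \codim V<\frac{d(d-3)}2-3,
\]
then a very general member of $V$ is Kobayashi hyperbolic. For every
$d\geqslant5$ this fails for some such $V$ of codimension $d(d-3)/2-3$.
\end{cor}

The main difficulty in Theorem~\ref{thm:main} is to control algebraic
curves whose degree is large compared with $d$. For these a count of
parameters says nothing. A \emph{compact pair} consists of $X\in U_d$ and
an integral curve $\Gamma\subset X$. A \emph{logarithmic pair} consists
of $D\in U_d^{\log}$ and an integral plane curve $\Gamma\ne D$. The
\emph{type} $\tau$ of a pair records the Hilbert function $h$ of
$\Gamma$, its geometric genus $g$ and, in the logarithmic case, the
number $i$ of points of its normalization over $D$. There are countably
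many types, and the pairs of one type form a constructible family. Let
$V_\tau$ be the image of this family in $U_d$ or $U_d^{\log}$, and put
$c_\tau=\codim V_\tau$. We consider only types that occur.

\begin{lem}[Key Codimension Lemma]\label{lem:key}
\leavevmode
\begin{enumerate}
\item For a compact type with $g\leqslant1$ and $\Gamma$ not contained in
a plane,
\[
 (d-1)\,c_\tau\geqslant(d-4)\,h(d-3)-3g.
\]
\item For a logarithmic type with $g=0$, $i\leqslant2$ and
$\deg\Gamma\geqslant2$,
\[
 c_\tau\geqslant h(d-2)-4.
\]
\end{enumerate}
\end{lem}

Thus entire curves of large degree occur only for very special equations.
Recall that $\dim U_d\sim d^3/6$ and $\dim U_d^{\log}\sim d^2/2$.

\begin{cor}\label{cor:large}
If $e>d(d-3)$, then $\dim\Sigma_{d,e}<2d^2+d$. If $e\geqslant d-1$, then
$\dim\Sigma^{\log}_{d,e}\leqslant2d+4$, with equality for $e=d-1$ and
$e=d$.
\end{cor}

The Second Main Theorem admits a similar refinement. Write $T_f(r)$ for
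the characteristic function of $f$ and $N_f^{[1]}(r,D)$ for its counting
function truncated at level one. The sign $\|$ allows an exceptional set
of radii of finite measure.

\begin{thm}\label{thm:smt}
Let $0\leqslant k\leqslant d-5$. For $D\in U_d^{\log}$ outside a
countable union of subvarieties of codimension at least $k+1$, every
entire curve $f\colon\CC\to\PP^2$ with $f(\CC)\not\subset D$ satisfies
\begin{equation}\label{eq:smt}
 (d-4-k)\,T_f(r)\leqslant N_f^{[1]}(r,D)+o\bigl(T_f(r)\bigr)\ \|.
\end{equation}
This conclusion fails on a subvariety of codimension exactly $k+1$.
\end{thm}

The case $k=0$ of the inequality already follows from \cite{GHX2} and
\cite{Chen}. For $d=11$ it replaces the constant $1422$ of
\cite[Corollary~1.4]{CHLX} by $1/7$.

\subsection{Outline of the proofs}

Let $C$ be the normalization of $\Gamma$, and $N$ its normal or
logarithmic normal line bundle. A variation of the equation is a form of
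degree $d$, and the obstruction to moving $\Gamma$ along with it lies in
$H^1(C,N)$. The same construction applies to forms of any degree $j$. The
resulting obstructions make up a graded quotient $A$ of the polynomial
ring, with $c_\tau\geqslant\dim A_d$.

Slightly below degree $d$, essentially every form not vanishing on
$\Gamma$ is obstructed, so that $\dim A_j$ is read off from $h$. It
remains to show that $\dim A_j$ cannot fall quickly before $j=d$. The
reason is that $A$ has no socle below degree $2d-6$, so its decline is
spread over about $d$ steps. In the compact case we make this precise
with Castelnuovo's base-point-free pencil trick. In the logarithmic case
we centre the pencil at a general point of $\Gamma$, which shows that the
successive drops of $\dim A_j$ increase strictly until they reach
$\deg\Gamma$. This last statement resembles the connectedness of the
numerical character of Gruson and Peskine~\cite{GP}. Explicit families
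then show that the bounds in Theorem~\ref{thm:main} are attained.

Lemma~\ref{lem:key} is purely algebraic. The passage to entire curves
relies on the preprints \cite{GHX1,GHX2}, whose results are quoted in
Section~\ref{sec:proofs}. For $e>d$ we obtain only lower bounds for the
codimension. We also prove nothing about the Zariski closures of the
countable unions above, beyond what is in~\cite{GHX1}.

\subsection{Structure of the paper}

Section~\ref{sec:algebra} constructs the obstruction algebra in both
settings. Sections~\ref{sec:log} and~\ref{sec:compact} prove the
logarithmic and compact parts of Lemma~\ref{lem:key}.
Section~\ref{sec:proofs} constructs the extremal families and proves the
theorems and corollaries.

\section{The obstruction algebra}\label{sec:algebra}

Put $n=3$ in the compact case and $n=2$ in the logarithmic case, and let
$S=\CC[x_0,\ldots,x_n]$. Fix a pair, with equation $F\in S_d$. Let
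$\nu\colon C\to\PP^n$ be the normalization of $\Gamma$, let
$L=\nu^*\OO(1)$, and write $M(j)=M\otimes L^j$ for a sheaf $M$ on $C$.
We denote by $\tnu$ a local lift of $\nu$ to $\CC^{n+1}\setminus\{0\}$,
and by a prime the derivative in a local coordinate $z$. Sections of
$L^{\oplus(n+1)}$ are locally vector-valued functions, which are
multiplied by a unit $u$ when $\tnu$ is replaced by $u\tnu$. Since
$\{F=0\}$ is smooth, the map
\[
 dF\colon L^{\oplus(n+1)}\longrightarrow L^d,\qquad
 \xi\longmapsto\sum_l\xi_l\,\partial_lF(\tnu),
\]
is surjective.

\subsection{Compact case}

Let $\cN$ be the quotient of $L^{\oplus4}$ by the rank two subbundle
generically spanned by $\tnu$ and $\tnu'$. It is the normal sheaf of
$\nu$ modulo torsion. By the Euler sequence,
$\det\cN=K_C(-R)\otimes L^4$, where $R\geqslant0$ is the ramification
divisor of $\nu$. Since $F(\tnu)=0$, the map $dF$ kills $\tnu$ and
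$\tnu'$, so it factors through $\cN$. We put $E=0$.

\subsection{Logarithmic case}

Let $E=(\nu^*D)_{\mathrm{red}}$ and
\begin{equation}\label{eq:theta}
 \theta=\tnu'-\frac1d\,\frac{F(\tnu)'}{F(\tnu)}\,\tnu .
\end{equation}
Replacing $\tnu$ by $u\tnu$ multiplies $\theta$ by $u$, and $\theta$ has
at most simple poles along $E$. It therefore defines a nonzero map
$T_C(-E)\to L^{\oplus3}$. The saturation of the image is $T_C(-E+R)$ for
some divisor $R\geqslant0$. Let $\cN$ be the quotient of $L^{\oplus3}$ by
this line subbundle. Euler's identity gives $dF(\theta)=0$, so $dF$ again
factors through $\cN$.

\subsection{Obstructions in all degrees}

In both cases $\cN$ is a rank two quotient bundle of $L^{\oplus(n+1)}$,
and there is an exact sequence
\begin{equation}\label{eq:normal}
 0\longrightarrow N\longrightarrow\cN\xrightarrow{\ dF\ }L^d
 \longrightarrow0,\qquad N\simeq K_C(E-R)\otimes L^{n+1-d}.
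\end{equation}
A \emph{lift} of $b\in S_j$ is a global section of $\cN(j-d)$ that maps
to $\nu^*b$. Put
\[
 H_j=H^1\bigl(C,N(j-d)\bigr).
\]
The connecting homomorphisms of the twists of \eqref{eq:normal} give a
map of graded $S$-modules $S\to\bigoplus_jH_j$. Its kernel $\fa$ is the
ideal of forms that have a lift. The \emph{obstruction algebra} of the
pair is
\[
 A=S/\fa\subset\bigoplus_jH_j,\qquad\text{and we write }a_j=\dim A_j.
\]
The coordinate vectors give sections of $\cN(-1)$. These generate
$\cN(-1)$ and are lifts of the partial derivatives $\partial_lF$, so that
$\partial_lF\in\fa_{d-1}$.

The next statement is the usual first step of the variational method.

\begin{prop}\label{prop:variation}
For each type $\tau$, there is a pair of type $\tau$ with
$a_d\leqslant c_\tau$.
\end{prop}

\begin{proof}
Choose a family of pairs $(F_t,\Gamma_t)$ of type $\tau$ over a smooth
irreducible variety $T$, such that the image of $t\mapsto F_t$ has
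codimension $c_\tau$ in $S_d$. After normalizing the total space and
shrinking $T$, the normalizations $\nu_t\colon C_t\to\PP^n$ form a smooth
proper family. In the logarithmic case we may also assume that the
reduced zero divisor of $F_t(\tnu_t)$ is \'etale over $T$. At a general
point of $T$, the differential of $t\mapsto F_t$ has an image
$B\subset S_d$ of codimension $c_\tau$. We show that $B\subset\fa_d$ for
the pair at this point. Restrict to a disc through it, with coordinate
$t$, and put $b=\partial_tF_t|_{t=0}$.

In the compact case, differentiating $F_t(\tnu_t)=0$ gives
$dF(\partial_t\tnu_t)=-b(\tnu)$. A change of the local coordinate or of
the local lift, possibly depending on $t$, alters the section
$\partial_t\tnu_t$ by a combination of $\tnu$ and $\tnu'$. Its class is
thus a global section of $\cN$, which lifts $-b$.

In the logarithmic case, choose local coordinates $(z,t)$ in which
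$F_t(\tnu_t)$ is a power of $z$ times a unit. Then
\[
 \xi=\partial_t\tnu_t-\frac1d\,
 \frac{\partial_t\bigl(F_t(\tnu_t)\bigr)}{F_t(\tnu_t)}\,\tnu_t
\]
is holomorphic, and $dF(\xi)=-b(\tnu)$ at $t=0$ by Euler's identity. As
for \eqref{eq:theta}, it is a local section of $L^{\oplus3}$ independent
of the lift. A change of coordinates adds a multiple of $\partial_z$ to
$\partial_t$, hence a multiple of $\theta$ to $\xi$. So the class of
$\xi$ is again a lift of $-b$.
\end{proof}

\begin{prop}\label{prop:initial}
Under the hypotheses of Lemma~\ref{lem:key}(1), one has
$a_{d-3}\geqslant h(d-3)$. Under those of Lemma~\ref{lem:key}(2), one has
$a_{d-2}\geqslant h(d-2)-1$.
\end{prop}

\begin{proof}
The image of $S_j$ in $H^0(C,L^j)$ has dimension $h(j)$. Hence
\[
 a_{d-n}\geqslant h(d-n)-h^0\bigl(C,\cN(-n)\bigr).
\]
Since $\cN$ has rank two, \eqref{eq:normal} gives
$\cN(-n)\simeq\cN^\vee(1)\otimes K_C(E-R)$. Under either set of
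hypotheses, $K_C(E-R)$ embeds in $\OO_C$. Thus $\cN(-n)$ embeds in
$\cN^\vee(1)\subset\OO_C^{\oplus(n+1)}$. The sections of $\cN^\vee(1)$
are the linear forms $\ell$ with constant coefficients that vanish on the
kernel of $L^{\oplus(n+1)}\to\cN$.

In the compact case such a form satisfies $\ell(\tnu)=0$, so it is zero
because $\Gamma$ is not planar. In the logarithmic case,
$\ell(\theta)=0$ means that $\ell(\tnu)^d/F(\tnu)$ is constant. Two
nonzero forms with this property have constant ratio on $\Gamma$. They
are proportional because $\Gamma$ is not a line.
\end{proof}

\section{Logarithmic codimension estimate}\label{sec:log}

This section proves Lemma~\ref{lem:key}(2). Fix a logarithmic pair with
$C=\PP^1$, $i\leqslant2$ and $e=\deg\Gamma\geqslant2$. Put
$\rho=2-i+\deg R\geqslant0$. By \eqref{eq:normal},
\begin{equation}\label{eq:degree}
 \deg N(j-d)=-(2d-3-j)e-\rho.
\end{equation}
Consequently
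\begin{equation}\label{eq:dimH}
 \dim H_j=(2d-3-j)e+\rho-1\quad(j\leqslant2d-4),\qquad
 \dim H_{2d-3}=\max\{\rho-1,0\}.
\end{equation}
Call a degree $j$ \emph{full} if $A_j=H_j$. Multiplication by a nonzero
linear form maps $H_j$ onto $H_{j+1}$. Hence every degree above a full
degree is full. Put
\[
 u_j=a_{j-1}-a_j.
\]

\subsection{The pencil through a general point of the curve}

\begin{prop}\label{prop:concave}
Suppose that $j-2$ is not full. If $d\leqslant j\leqslant2d-4$, then
$u_j\geqslant u_{j-1}+1$. If $j=2d-3$, then $u_j\geqslant u_{j-1}$.
\end{prop}

\begin{proof}
Let $x\in C$ be a general point, and let $\fm=(\ell_1,\ell_2)\subset S$
be the ideal of $\nu(x)$. Since $\nu(x)$ is a smooth point of $\Gamma$,
the linear forms $\ell_1,\ell_2$ generate $L(-x)$. Consider the Koszul
complex
\[
 0\longrightarrow A_{j-2}\longrightarrow A_{j-1}^{\oplus2}
 \longrightarrow A_j\longrightarrow0
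\]
of $\ell_1,\ell_2$. Its homology groups are
$\operatorname{Tor}^S_p(A,S/\fm)_j$. If $t_p$ denotes their dimensions,
then
\begin{equation}\label{eq:euler}
 u_j-u_{j-1}=t_1-t_0-t_2.
\end{equation}

\medskip\noindent\textbf{The term $t_0$ vanishes.}
Some $\partial_lF\in\fa_{d-1}$ is nonzero at $\nu(x)$. Therefore
$(S/(\fa+\fm))_j=0$.

\medskip\noindent\textbf{The term $t_2$ vanishes.}
Write $M=N(j-2-d)$. The pencil gives an exact sequence
\[
 0\longrightarrow M\otimes\OO_C(x)\longrightarrow M(1)^{\oplus2}
 \longrightarrow M(2)\otimes\OO_C(-x)\longrightarrow0.
\]
The last bundle has negative degree, by \eqref{eq:degree} and
$j\leqslant2d-3$. So the first map is injective on $H^1$. It follows that
the common kernel of $\ell_1$ and $\ell_2$ on $H_{j-2}=H^1(M)$ is the
kernel of $H^1(M)\to H^1(M\otimes\OO_C(x))$. By Serre duality, this
kernel is spanned by the functional $\operatorname{ev}_x$ of evaluation
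at $x$ on $H^0(K_C\otimes M^{-1})$.

A nonzero section has finitely many zeros, so the functionals
$\operatorname{ev}_x$ at any infinite set of points span $H_{j-2}$. As
$A_{j-2}$ is a proper subspace, it contains $\operatorname{ev}_x$ for
only finitely many $x$. Hence $t_2=0$ for general $x$.

\medskip\noindent\textbf{The term $t_1$ is positive for
$j\leqslant2d-4$.}
In this range $H^0(N(j-d))=0$, so every $b\in\fa_j$ has a unique lift
$s_b$. By uniqueness, $s_{\ell b}=\ell s_b$ for $\ell\in S_1$ and
$b\in\fa_{j-1}$. Thus $b\mapsto s_b(x)$ induces a linear map from
$(\fa/\fm\fa)_j$ to the two-dimensional fibre of $\cN(j-d)$ at $x$. This
map is onto, because the lifts of the multiples of the $\partial_lF$
generate $\cN(j-d)$. The subspace
\[
 \operatorname{Tor}^S_1(A,S/\fm)_j=\bigl((\fa\cap\fm)/\fm\fa\bigr)_j
\]
has codimension at most one in $(\fa/\fm\fa)_j$, so $t_1\geqslant1$.

Both assertions now follow from \eqref{eq:euler}.
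\end{proof}

\subsection{Summation of the drops}

\begin{proof}[Proof of Lemma~\ref{lem:key}(2)]
By Proposition~\ref{prop:variation}, it suffices to prove
$a_d\geqslant h(d-2)-4$. A plane curve of degree $e$ has
$h(d-2)=\sum_{s=1}^{d-1}\min\{s,e\}$. Since $e\geqslant2$, this gives
\begin{equation}\label{eq:target}
 h(d-2)-4=\sum_{s=3}^{d-1}\min\{s,e\}-1\leqslant(d-3)e-1.
\end{equation}
If $d$ is full, then $a_d\geqslant(d-3)e-1$ by \eqref{eq:dimH}, and we
are done. Otherwise $d-2$ is not full, and
$u_{d-1}\leqslant u_d-1$ by Proposition~\ref{prop:concave}.

If $u_d\leqslant2$, Proposition~\ref{prop:initial} gives
\[
 a_d=a_{d-2}-u_{d-1}-u_d\geqslant a_{d-2}-3\geqslant h(d-2)-4.
\]

Suppose that $u_d\geqslant3$. We use \eqref{eq:dimH} when $j-2$ is full
and Proposition~\ref{prop:concave} when it is not. This yields
\[
 u_j\geqslant\min\{u_{j-1}+1,e\}\quad(d<j\leqslant2d-4),\qquad
 u_{2d-3}\geqslant\min\{u_{2d-4},e-1\}.
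\]
By induction, $u_{d+s}\geqslant\min\{s+3,e\}$ for
$1\leqslant s\leqslant d-4$, and $u_{2d-3}\geqslant\min\{d,e\}-1$. Since
$a_{2d-3}\geqslant0$,
\[
 a_d\geqslant\sum_{j=d+1}^{2d-3}u_j
 \geqslant\sum_{s=4}^{d}\min\{s,e\}-1\geqslant h(d-2)-4,
\]
where the last step is \eqref{eq:target}.
\end{proof}

\section{Compact codimension estimate}\label{sec:compact}

This section proves Lemma~\ref{lem:key}(1). Here we use a pencil without
base points on the curve and pass to the dual of $A$.

\subsection{Growth of modules in two variables}

\begin{lem}\label{lem:growth}
Let $Q$ be a graded $\CC[\ell_1,\ell_2]$-module generated by finitely
many elements of degree $1$ and at most $g$ elements of degree $2$. Put
$q_s=\dim Q_s$. Then, for every $m\geqslant1$,
\[
 m\,q_{m+3}\leqslant(m+3)\,q_m+3g.
\]
\end{lem}

\begin{proof}
Adding the generators one at a time gives a filtration with cyclic
quotients. By additivity we may assume that
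$Q=\CC[\ell_1,\ell_2]/I$, with its generator placed in degree $1$ and
$g=0$, or in degree $2$ and $g=1$. If $I_s\ne0$, then
$\dim I_{s+1}\geqslant\dim I_s+1$. So the Hilbert function of $Q$ is
nonincreasing from the degree of the first relation on.

If there is a relation in degree at most $m$, then
$q_{m+3}\leqslant q_m$, which suffices. If not, then $q_m=m$ and
$q_{m+3}\leqslant m+3$ in the first case, while $q_m=m-1$ and
$q_{m+3}\leqslant m+2$ in the second. The inequality follows, since
$m(m+2)=(m+3)(m-1)+3$.
\end{proof}

\subsection{The dual of the obstruction algebra}

\begin{proof}[Proof of Lemma~\ref{lem:key}(1)]
Take a pair as in Proposition~\ref{prop:variation}. By \eqref{eq:normal}
and Serre duality, the dual of $H_{2d-4-s}$ is
\[
 P_s=H^0\bigl(C,L^s(R)\bigr).
\]
This duality is compatible with multiplication by $S$. Therefore
$Q=\bigoplus_{s\geqslant1}(A_{2d-4-s})^\vee$ is a graded quotient module
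of $P=\bigoplus_{s\geqslant1}P_s$.

Choose linear forms $\ell_1,\ell_2$ with no common zero on $\Gamma$. The
sequence
\[
 0\longrightarrow L^{s-2}(R)\longrightarrow L^{s-1}(R)^{\oplus2}
 \longrightarrow L^s(R)\longrightarrow0
\]
embeds $P_s/(\ell_1P_{s-1}+\ell_2P_{s-1})$ in $H^1(C,L^{s-2}(R))$. Since
$g\leqslant1$, this group vanishes for $s\geqslant3$. For $s=2$ it has
dimension at most $g$. Thus $P$, and hence $Q$, satisfies the hypothesis
of Lemma~\ref{lem:growth}.

Apply that lemma with $m=d-4$. Then $q_m=a_d$ and $q_{m+3}=a_{d-3}$.
Together with Proposition~\ref{prop:initial}, we obtain
\[
 (d-4)h(d-3)\leqslant(d-4)a_{d-3}\leqslant(d-1)a_d+3g
 \leqslant(d-1)c_\tau+3g. \qedhere
\]
\end{proof}

\section{Proof of the hyperbolicity theorems}\label{sec:proofs}

\subsection{Compact case}

The analytic input is the following theorem.

\begin{thm}[Guo--Hou--Xie {\cite[Theorem~1.1]{GHX1}}]\label{thm:ghx}
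On a smooth complex projective surface of general type, the integral
curves of geometric genus at most one are finite in number, and every
entire curve has its image in one of them.
\end{thm}

Conversely, each curve of geometric genus at most one is the image of an
entire curve. Hence $\Sigma_{d,e}$ is the union of the constructible sets
$V_\tau$ over the compact types with $g\leqslant1$ and degree at least
$e$.

Curves of small degree are handled by counting parameters. If the curves
of type $\tau$ move in a family of dimension at most $\delta$ in $\PP^3$,
then
\begin{equation}\label{eq:count}
 c_\tau\geqslant h(d)-\delta.
\end{equation}
For $g\leqslant1$, a line bundle of degree $e>0$ on $C$ has $e+1-g$
independent sections. It follows that the integral curves of degree $e$
and geometric genus $g$, when they exist, depend on $3e+g-1$ parameters
in a fixed plane, and on at most $4e$ parameters in $\PP^3$.

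\begin{prop}\label{prop:planar}
For $1\leqslant e\leqslant d$, the surfaces in $U_d$ that contain an
integral plane curve of degree $e$ and geometric genus at most one form a
set of codimension exactly $\gamma_e$.
\end{prop}

\begin{proof}
Here $h(d)=ed-e(e-3)/2$. The largest family of such curves in $\PP^3$ has
dimension $\delta=4$ for $e=1$, $\delta=8$ for $e=2$, and $\delta=3e+3$
for $e\geqslant3$. In each case $h(d)-\delta=\gamma_e$, so
\eqref{eq:count} gives the lower bound.

Write such a curve as $x_3=G(x_0,x_1,x_2)=0$. The equations vanishing on
it are
\begin{equation}\label{eq:family}
 F=GG_1+x_3K,\qquad G_1\in\CC[x_0,x_1,x_2]_{d-e},\quad K\in S_{d-1}.
\end{equation}
By Bertini's theorem, a general one defines a surface smooth off the
plane $x_3=0$. A singular point in this plane would be a singular point
of the reduced curve $GG_1=0$ at which $K$ vanishes. There is none for
general $K$. Thus the pairs consisting of such a curve and a smooth
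surface containing it form a family of dimension $\dim U_d-\gamma_e$. Its
projection to $U_d$ has finite fibres by Theorem~\ref{thm:ghx}.
\end{proof}

\begin{prop}\label{prop:nonplanar}
Let $\tau$ be a nonplanar compact type of degree $e$ with $g\leqslant1$.
If $e\leqslant2d-5$, then $c_\tau\geqslant\gamma_{\min\{e,d\}}$. If
$e\geqslant2d-5$, then $c_\tau\geqslant\gamma_d$.
\end{prop}

\begin{proof}
We have $e\geqslant3$, and Castelnuovo's
estimate~\cite[Chapter~III, \S2]{ACGH} reads
\[
 h(j)\geqslant\sum_{s=0}^{j}\min\{e,2s+1\}.
\]
Suppose that $e\leqslant2d-5$. For $j=d$ the last four terms of the sum
equal $e$. So \eqref{eq:count} with $\delta=4e$ gives
\[
 c_\tau\geqslant\sum_{s=0}^{d-4}\min\{e,2s+1\}
 \geqslant\sum_{s=1}^{d-4}\min\{e,s+2\}.
\]
The last sum equals $\gamma_e$ if $e\leqslant d-1$, and $\gamma_d+1$ if
$e\geqslant d$.

Suppose that $e\geqslant2d-5$. Then $h(d-3)\geqslant(d-2)^2$, and
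Lemma~\ref{lem:key}(1) gives
\[
 c_\tau\geqslant\frac{(d-4)(d-2)^2-3}{d-1}
 =\gamma_d-1+\frac{(d-5)^2(d-2)+4}{2(d-1)}>\gamma_d-1.
\]
Since $c_\tau$ is an integer, $c_\tau\geqslant\gamma_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $d\geqslant5$ one has
$\gamma_1\leqslant\gamma_2\leqslant\dots\leqslant\gamma_{d-1}
=\gamma_d+1$. Hence $\min\{\gamma_e,\gamma_d\}$ is nondecreasing for
$1\leqslant e\leqslant d$. A plane curve on a smooth surface of degree
$d$ has degree at most $d$. Propositions~\ref{prop:planar}
and~\ref{prop:nonplanar} therefore give
$c_\tau\geqslant\min\{\gamma_e,\gamma_d\}$ for every type with
$g\leqslant1$ and degree at least $e$. On the other hand, $\Sigma_{d,e}$
contains the sets of Proposition~\ref{prop:planar} for the degrees $e$
and $d$, whose codimensions are $\gamma_e$ and $\gamma_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:picard}]
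The surfaces of Picard number greater than one form a countable union of
closed subvarieties of $U_d$. So a very general $X\in V$ has Picard
number one. By Lefschetz's theorem its Picard group is generated by
$\OO_X(1)$, and every curve on $X$ has degree divisible by $d$. Since
$\codim V<\codim\Sigma_{d,d}$, we may also assume that
$X\notin\Sigma_{d,d}$. Then $X$ contains no entire curve, and it is
hyperbolic by Brody's theorem.

For sharpness, consider the smooth surfaces \eqref{eq:family} of the form
$F=G+x_3K$, where $G$ runs through a component of the family of integral
nodal plane curves of degree $d$ and geometric genus one. They are not
hyperbolic. By the proof of Proposition~\ref{prop:planar}, their
projective transforms form an irreducible constructible set of
codimension $\gamma_d$. It suffices to show that a very general such
surface has Picard number one.

Let $\Delta$ be the set of nodes of $G$, with ideal
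$I\subset S'=\CC[x_0,x_1,x_2]$. It is classical that $\Delta$ imposes
independent conditions on $S'_{d-3}$, and that $I_d$ is the tangent space
at $G$ to the smooth family of equations of nodal curves of the same
genus~\cite{HM}. The tangent space to our family at $F$ is thus
$B=I_d+x_3S_{d-1}$. The ideal $I$ is $(d-2)$-regular, so
$I_dS'_{d-4}=I_{2d-4}$. By smoothness, $\partial_3F\equiv K\pmod{x_3}$
vanishes at no point of $\Delta$. Its multiples of degree $2d-4$
therefore take arbitrary values on $\Delta$. With $J$ the Jacobian ideal
of $F$, we obtain
\[
 B\,S_{d-4}+J_{2d-4}=S_{2d-4}.
\]
By Griffiths' description of the variation of Hodge
structure~\cite{CGGH}, this says that
$B\otimes H^{2,0}\to H^{1,1}_{\mathrm{prim}}$ is onto. A primitive
rational class that stays of type $(1,1)$ along the family is orthogonal
to the image, hence zero. This proves the claim.
\end{proof}

\subsection{Logarithmic case}

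We use two analytic results, stated here for a smooth boundary.

\begin{thm}[Guo--Hou--Xie]\label{thm:ghxlog}
Let $D\subset\PP^2$ be a smooth curve of degree $d\geqslant4$.
\begin{enumerate}
\item {\rm\cite[Theorem~1.5]{GHX1}} The integral rational curves whose
normalization has at most two points over $D$ are finite in number, and
every entire curve in $\PP^2\setminus D$ has its image in one of them.
\item {\rm\cite[Corollary~1.4]{GHX2}} Every Zariski dense entire curve
$f\colon\CC\to\PP^2$ satisfies
\[
 (d-3)T_f(r)\leqslant N^{[1]}_f(r,D)+o\bigl(T_f(r)\bigr)\ \|.
\]
\end{enumerate}
\end{thm}

Each curve in (1) carries an entire curve that avoids $D$. Thus
$\Sigma^{\log}_{d,e}$ is the union of the sets $V_\tau$ over the
logarithmic types with $g=0$, $i\leqslant2$ and degree at least $e$.

\begin{prop}\label{prop:logexamples}
\leavevmode
\begin{enumerate}
\item For $1\leqslant i\leqslant d-2$, the curves $D\in U_d^{\log}$ that
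meet some line in exactly $i$ points form a set of codimension $d-2-i$.
\item For $2\leqslant e\leqslant d$, one has
$\codim\Sigma^{\log}_{d,e}\leqslant\gamma_e^{\log}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A line with a divisor of degree $d$ supported at $i$ points depends
on $i+2$ parameters. Cutting out this divisor imposes $d$ conditions on
$D$. A general curve satisfying them has an equation
$G(x_0,x_1)+x_2K$ and is smooth, as in Proposition~\ref{prop:planar}.
Finally, only finitely many lines meet a given $D$ in at most $d-2$
points, since they are singular points of the dual curve.

(2) Let $\Gamma=\{G=0\}$ be the image of
\[
 [s:t]\longmapsto[\,p(s,t):q(s,t):st^{e-1}\,],
\]
where $p,q$ are general binary forms of degree $e$. The two points over
the line $\Lambda=\{x_2=0\}$ have distinct images, and the map is an
immersion at both. So the map is birational, $\Gamma$ has degree $e$, and
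$\Gamma$ is smooth at its two points on $\Lambda$. The forms $p,q$ have
$2e+2$ coefficients, and the reparametrizations preserving $st^{e-1}$
form a group of dimension one. Letting $\Lambda$ vary, we obtain a family
of pairs $(\Gamma,\Lambda)$ of dimension $2e+3$.

For each pair consider the equations
\[
 F=GG_1+\lambda x_2^d,\qquad G_1\in S_{d-e},\quad\lambda\in\CC.
\]
They form a subspace of $S_d$ of codimension $h(d)-1$, with base locus
$\Gamma\cap\Lambda$. At the base points $dF=G_1\,dG$, which is nonzero
for general $G_1$. By Bertini's theorem a general member $D$ is smooth.
It meets $\Gamma$ only at these two points, so
$D\in\Sigma^{\log}_{d,e}$.

Given $D$, there are finitely many choices of $\Gamma$ by
Theorem~\ref{thm:ghxlog}(1), and $\Lambda$ is the line through the two
points of $\Gamma\cap D$. The curves $D$ so obtained therefore have
codimension
\[
 h(d)-1-(2e+3)=ed-\frac{e(e-3)}2-2e-4=\gamma_e^{\log}. \qedhere
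\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The sequence $\gamma_1^{\log},\ldots,\gamma_d^{\log}$ is nondecreasing.
For a plane curve of degree $e'\geqslant2$,
\[
 h(d-2)-4=\sum_{s=1}^{d-1}\min\{s,e'\}-4=\gamma^{\log}_{\min\{e',d\}}.
\]
For $2\leqslant e\leqslant d$, Lemma~\ref{lem:key}(2) thus gives
$\codim\Sigma^{\log}_{d,e}\geqslant\gamma_e^{\log}$, and
Proposition~\ref{prop:logexamples}(2) gives equality. The set
$\Sigma^{\log}_{d,1}$ is the union of $\Sigma^{\log}_{d,2}$ and the two
sets of Proposition~\ref{prop:logexamples}(1) with $i=1,2$. Its
codimension is $\min\{2d-7,d-3,d-4\}=d-4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
By B\'ezout's theorem, a curve of degree greater than $d(d-3)$ on
$X\in U_d$ lies on no surface of degree $d-3$. So it is nonplanar and
$h(d-3)=\binom d3$. Lemma~\ref{lem:key}(1) gives
\[
 \dim V_\tau\leqslant\binom{d+3}3-1-\frac{d(d-2)(d-4)}6+\frac3{d-1}
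 =2d^2+\frac d2+\frac3{d-1}<2d^2+d.
\]
The logarithmic assertion follows from Theorem~\ref{thm:main}(2), since
$\gamma^{\log}_{d-1}=\gamma^{\log}_d=d(d-1)/2-4$ and
$\dim U_d^{\log}=d(d+3)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smt}]
We first show that $c_\tau\geqslant k+1$ for every logarithmic type of
degree $e$ with
\begin{equation}\label{eq:bad}
 2g-2+i<(d-4-k)e.
\end{equation}
Otherwise Proposition~\ref{prop:variation} gives a pair of this type with
$a_d\leqslant k$. By \eqref{eq:normal} and \eqref{eq:bad}, $N(k+1)$ has
negative degree. In particular, the elements of $\fa_d$ have unique
lifts. Since $\fa_d$ contains every $S_1\partial_lF$, it has no base
point, and the lifts give a surjection $\fa_d\otimes\OO_C\to\cN$. Define
a bundle $M$ on $\PP^2$ by
\[
 0\longrightarrow M\longrightarrow\fa_d\otimes\OO_{\PP^2}
 \longrightarrow\OO_{\PP^2}(d)\longrightarrow0.
\]
Comparison with \eqref{eq:normal} gives a surjection $\nu^*M\to N$.

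Green's theorem~\cite{Gre88} states that a base-point-free subspace
$W\subset S_d$ satisfies $WS_j=S_{d+j}$ for $j\geqslant\codim W$. Hence
$H^1(M(k))=0$. Also $H^2(M(k-1))=0$, so $M$ is $(k+1)$-regular and
$M(k+1)$ is globally generated. This contradicts $\deg N(k+1)<0$.

Now take $D$ outside all the sets $V_\tau$ satisfying \eqref{eq:bad}. If
$f$ is Zariski dense, Theorem~\ref{thm:ghxlog}(2) gives \eqref{eq:smt}.
Otherwise $f$ factors through the normalization $C$ of a curve of degree
$e$ and genus $g\leqslant1$. The classical Second Main Theorem on $C$
gives
\[
 \frac{2g-2+i}{e}\,T_f(r)\leqslant N_f^{[1]}(r,D)
 +o\bigl(T_f(r)\bigr)\ \|,
\]
and the coefficient on the left is at least $d-4-k$.

For sharpness, take $i=d-3-k\geqslant2$ in
Proposition~\ref{prop:logexamples}(1). This gives a set of codimension
$k+1$. Parametrize the line by the exponential function, omitting two of
its $i$ points on $D$. Then
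$N_f^{[1]}(r,D)=(d-5-k+o(1))\,T_f(r)$, so \eqref{eq:smt} fails.
\end{proof}

\end{document}
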